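# Low-rank column-wise sensing with optimal sample complexity in nearly linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We recover an $n\times q$ matrix of rank $r$ with incoherent row space from $m$ independent Gaussian measurements of each column, using $mq=O((n+q)r)$ measurements in total. The best previous high-accuracy guarantee needed order $(n+q)r(r+\log(1/\epsilon))$ measurements and fresh samples in every iteration. Our algorithm reuses one data set, converges linearly to the exact matrix, runs in nearly linear time, and can be federated. Under standard incoherence, its sample size and convergence rate do not depend on the condition number.

## 1. Problem and results

Let $X^*=U^*\Sigma V\in\mathbb R^{n\times q}$ be the reduced SVD of a fixed matrix of rank $r\ge1$. Here $V\in\mathbb R^{r\times q}$ has orthonormal rows, and $\kappa=\sigma_1/\sigma_r$. The $k$th column of a matrix $Z$ is written $z_k$. We observe
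$$y_k=A_kx_k^*,\qquad k=1,\dots,q,$$
where the $A_k\in\mathbb R^{m\times n}$ are known and independent, with i.i.d. $N(0,1/m)$ entries.

### Previous results

Nayer and Vaswani [1] assume
$$\max_k\|x_k^*\|\le\mu\sigma_1\sqrt{r/q}.\tag{1}$$
Under (1), the guarantees for accuracy $\epsilon$ are as follows, up to absolute constants.

| Result | Sufficient $mq$ | Operations |
|---|---|---|
| AltGDmin [1, Theorem 2.1] | $\kappa^6\mu^2(n+q)r^2\log(1/\epsilon)\log\kappa$ | $\kappa^2mnqr\log(1/\epsilon)\log\kappa$ |
| AltGDmin, Vaswani [2] | $\kappa^4\mu^2(n+q)r(\kappa^4r+\log(1/\epsilon))$ | $\kappa^2mnqr\log(1/\epsilon)$ |
| Srinivasa et al. [3], as restated in [1] | $\kappa^4\mu^4(n+q)r\,\epsilon^{-4}\log^6n$ | a convex program |
| **This paper** | $\kappa^2\mu^2nr+qr+q\log(\kappa\mu)$ | $mnq$ times logarithms |

To my knowledge, [2] is the best previous high-accuracy guarantee. It also requires $m\gtrsim\max(r,\log n,\log q)\log(1/\epsilon)$. Its noisy extension [4] retains the quadratic dependence on $r$.

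The same model appears in multi-task learning. The alternating methods of [5, 6] use fresh data in each iteration and have superlinear dependence on $r$. Spectral estimators attain sharp noisy subspace rates [7], but do not give exact recovery when $m<n$. The near-optimal first-order method of [8] assumes that each $A_k$ is a near-isometry on all of $\mathbb R^n$, which forces $m\ge n$.

### New results

Let $\nu\le1$ satisfy
$$\max_k\|v_k\|^2\le\nu.\tag{2}$$
Necessarily $q\nu\ge r$. The algorithm of Section 2 is given $r$ and $\nu$ and produces iterates $X_t$ of rank at most $r$.

**Theorem 1.** There is an absolute constant $C$ with the following property. Let $0<p<1/2$, and suppose that
$$m\ge C\big(r+n\nu+\log(q\nu)\big).\tag{3}$$

**(a)** With probability at least $1-e^{-n}-p$, the following holds for all $\epsilon\in(0,1)$ simultaneously. After $t\ge C\log(\kappa nq/(p\epsilon))$ iterations and a column-wise refit, the algorithm returns an $n\times r$ orthonormal matrix $U_t$ and vectors $\hat x_k$ with
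$$\|(I-U_tU_t^\top)U^*\|_F\le\epsilon,\qquad \|\hat x_k-x_k^*\|\le\epsilon\|x_k^*\|\quad\text{for all }k.$$
The refit costs $O(mnq\log(nq/(p\epsilon)))$ operations.

**(b)** If also $m\ge C\log(q/p)$, then with probability at least $1-e^{-n}-p$,
$$\|X_t-X^*\|_F\le3(3/4)^t\|X^*\|_F\qquad\text{for all }t\ge0.$$

**(c)** Iteration $t$ costs $O(mnq+nqr\log(qt/p))$ operations. If the columns are distributed over nodes, each node exchanges $O(nr\log(qt/p))$ numbers with the server in that iteration.

Under standard incoherence, $\nu=\mu_0^2r/q$, so $mq\gtrsim\mu_0^2(n+q)r$ suffices for every $\kappa$. Under (1), we may take $\nu=\min(1,\kappa^2\mu^2r/q)$, which gives the last row of the table.

An elementary dimension count shows that the main terms are necessary.

**Proposition 2.** Let $r\le n$, $2r/q\le\nu\le1$ and $m<\max(r,n\nu/2)$. For every estimator, some rank-$r$ matrix satisfying (2) is recovered exactly with probability zero. If $r\ge2$, $\kappa>1$, $\mu^2\ge2$ and $\nu=\kappa^2\mu^2r/q$, this matrix can be chosen to satisfy (1) and have condition number at most $\kappa$.

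Thus (3) is optimal up to a constant whenever $\log(q\nu)=O(r+n\nu)$. This holds if $q=O(n)$, and also if $\mu_0\le e^{O(r)}$. In particular, the term $\kappa^2\mu^2nr$ cannot be improved under (1).

Section VI of [1] lists three limitations: sample splitting, a sample size that depends on $\epsilon$, and the restriction to a fixed $X^*$. Theorem 1 removes the first two. The third is unavoidable when $m<n$. Indeed, if $0\ne u\in\ker A_1$, negating the first column of $u\mathbf 1^\top$ changes neither its incoherence nor the data.

The theorem concerns a new algorithm, not AltGDmin itself. We treat noiseless linear measurements and do not optimize constants.

**Sources of ideas.** Alternating a column-wise step with a shared step follows [1]. The quantity $\|F\|_F\max_k\|h_k\|$ used in Section 3 underlies the mixed norm of [3]. Expressing columns as small combinations of other columns, and repairing exceptional columns by regression, is related to [9]. Rank truncation after gradient steps is as in [10], and diagonal correction of Gram matrices is familiar from heteroskedastic PCA [11].

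## 2. The algorithm

Fix a small absolute constant $\eta\le1/4$, chosen in Section 4, and put
$$\delta=\eta^3,\qquad \tau=\sqrt{2\nu}.$$
Write $P_{\mathcal E}$ for Euclidean projection onto a closed convex set $\mathcal E$.

**Sweep$(X,\rho)$.**

1. Form the ellipsoid $\mathcal E=\{Xh:\|h\|\le\tau\}$. For each $k$, compute
$$x_k'=P_{\mathcal E}(x_k),\qquad \tilde x_k=P_{\mathcal E}\big(x_k'-A_k^\top(A_kx_k'-y_k)\big).$$
2. Put $s_k=A_k\tilde x_k-y_k$, and let $G$ have columns $A_k^\top s_k$. Define
$$\Lambda=(\eta/\tau)^2\operatorname{diag}(\|s_k\|^2),\qquad T=G^\top G-\Lambda.$$
3. Use Lemma 3 to find an orthogonal projector $M$ of rank at most $r$ that approximately maximizes $\operatorname{tr}(TM)$. Return $\tilde X-GM$.

**Main loop.** Set $X_0=0$ and $\rho_t=2(3/4)^t(\sum_k\|y_k\|^2)^{1/2}$. Let $X_{t+1}$ be a best rank-$r$ approximation of
$$\mathrm{Sweep}\big(\mathrm{Sweep}(X_t,\rho_t),\,0.6\rho_t\big).$$

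The final refit is described in Section 6.

An exact maximizer in step 3 projects onto the top $r$ eigenvectors of $T$, omitting those with nonpositive eigenvalue. Our convergence proof applies to this choice as well. The following lemma, proved in Section 5, is needed only for speed.

**Lemma 3.** Let $G\in\mathbb R^{n\times q}$, let $\Lambda\succeq0$ be diagonal, and put $T=G^\top G-\Lambda$. Given $\rho>0$ and $0<p'<1/2$, a randomized procedure uses $O(nqr\log(q/p'))$ operations to return, in factored form, an orthogonal projector $M$ of rank at most $r$ with $\operatorname{tr}(TM)\ge0$. For any fixed rank-$r$ orthogonal projector $\Pi$ with $\|G\Pi\|_F\le2\rho$, with probability at least $1-p'$,
$$\operatorname{tr}(TM)\ge\operatorname{tr}(T\Pi)-9\eta\rho^2.\tag{4}$$

In iteration $t\ge1$ we use $p'=p/(8t^2)$. These probabilities sum to less than $p/2$ over all sweeps.

**Cost model.** We count exact arithmetic operations and charge $O(d^3)$ for a $d\times d$ eigendecomposition. Projection onto a $d$-dimensional ellipsoid in its principal axes reduces to one monotone scalar equation, for which we charge $O(d^2)$.

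## 3. One event controls all iterations

Let $\mathcal U$ be the column space of $X^*$. For a subspace $W$, define
$$\Delta_k(W)=\sup_{x\in W,\ \|x\|=1}\big|\|A_kx\|-1\big|.$$
We use the Gaussian singular value bound [12, Theorem II.13]: for a fixed $W$ of dimension $d\le m$,
$$\mathbb P\big(\Delta_k(W)>\sqrt{d/m}+s\big)\le2e^{-ms^2/2},\qquad s\ge0.\tag{5}$$

A subspace chosen from the data can be badly distorted by an individual $A_k$. However, the total excess distortion is uniformly small.

**Lemma 4.** Under (3), with probability at least $1-e^{-n}$, every integer $1\le d\le6r$ and every subspace $W$ of dimension at most $d$ satisfy
$$\sum_k\big(\Delta_k(\mathcal U+W)-\delta\big)_+^2\le\delta^4d/\tau^2.\tag{D}$$

*Proof.* Fix $d$. Let $\mathbb H$ be the set of $n\times d$ matrices with operator norm at most $1$ and range in $\mathcal U^\perp$. For $H\in\mathbb H$, put
$$\phi_k(H)=\sup_{\|a\|^2+\|b\|^2\le1}\big|\|A_k(U^*a+Hb)\|-\|U^*a+Hb\|\big|.$$
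Then $\phi_k(H)\le\Delta_k(\mathcal U+\operatorname{range}H)$, with equality when $H$ is a partial isometry. Every $\mathcal U+W$ arises from such a partial isometry. It therefore suffices to bound the finite quantity
$$S=\sup_{H\in\mathbb H}\Big(\sum_k(\phi_k(H)-\delta)_+^2\Big)^{1/2}.$$

Take a $(\delta/6)$-net $\mathcal N\subset\mathbb H$ in operator norm with $|\mathcal N|\le(18/\delta)^{nd}$. Write $H=H_0+(\delta/6)H_1$, with $H_0\in\mathcal N$ and $H_1\in\mathbb H$. Since $\|A_kH_1\|\le1+\phi_k(H_1)$,
$$\phi_k(H)\le\phi_k(H_0)+\tfrac\delta6\big(2+\phi_k(H_1)\big).$$
Consequently,
$$(\phi_k(H)-\delta)_+\le(\phi_k(H_0)-\delta/2)_++\tfrac\delta6(\phi_k(H_1)-\delta)_+.$$
Taking $\ell_2$ norms and suprema, and absorbing the term $\delta S/6$, gives
$$S^2\le4\max_{H_0\in\mathcal N}\sum_k(\phi_k(H_0)-\delta/2)_+^2.$$

Fix $H_0$. The variables $\xi_k=(\phi_k(H_0)-\delta/2)_+$ are independent. By (3), we may assume $\sqrt{7r/m}\le\delta/4$. Then (5) gives
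$$\mathbb P(\xi_k>s)\le2\gamma e^{-ms^2/2},\qquad \gamma=e^{-m\delta^2/32}.$$
Hence
$$\mathbb E e^{m\xi_k^2/4}=1+\int_0^\infty\frac{ms}{2}e^{ms^2/4}\,\mathbb P(\xi_k>s)\,ds\le1+2\gamma.$$
Markov's inequality yields $\mathbb P(\frac m4\sum_k\xi_k^2>2q\gamma+x)\le e^{-x}$.

Take $x=nd(\log(18/\delta)+2)$ and a union bound over $\mathcal N$ and $d$. Except with probability $\sum_{d\ge1}e^{-2nd}\le e^{-n}$, we have for all $d\le 6r$
$$S^2\le\frac{16}{m}\big(2q\gamma+nd(\log(18/\delta)+2)\big).$$
For large $C$, (3) ensures that $q\nu\gamma\le1$ and that $m$ is a sufficiently large multiple of $1+n\nu$. The right side is then at most $\delta^4d/(2\nu)$. ∎

**For the rest of Sections 3 and 4, assume (D).** Define the bad and good columns by
$$\mathcal B=\{k:\Delta_k(\mathcal U)>2\delta\},\qquad \mathcal K=\{1,\dots,q\}\setminus\mathcal B.$$
The algorithm does not know these sets. Taking $W=\{0\}$ and $d=1$ in (D) gives
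$$|\mathcal B|\le\delta^2/\tau^2.\tag{6}$$

The next lemma converts (D) into a Frobenius-norm estimate with no loss in $r$.

**Lemma 5.** Let $F$ have $n$ rows and rank at most $6r$. There are numbers $\beta_k\ge0$ with $\|\beta\|_2\le6\delta\|F\|_F/\tau$ such that, for every $h$:

- If $k\in\mathcal K$, $u\in\mathcal U$ and $z=u+Fh$, then $\big|\|A_kz\|-\|z\|\big|\le2\delta\|z\|+\beta_k\|h\|$.
- If $k\in\mathcal B$, then $\|A_kFh\|\le\beta_k\|h\|$.

*Proof.* Split the SVD of $F$ into blocks $F_j$, $j\ge0$, containing the singular values with indices $2^j\le i<2^{j+1}$. Let $Q_j$ project onto the row space of $F_j$, and put
$$\theta_{kj}=\big(\Delta_k(\mathcal U+\operatorname{range}(F_0+\dots+F_j))-\delta\big)_+,\qquad
\beta_k=\frac3\delta\Big(\sum_j\theta_{kj}^2\|F_j\|^2\Big)^{1/2}.$$
Monotonicity of the singular values gives $\sum_j2^{j+1}\|F_j\|^2\le4\|F\|_F^2$. Thus (D) gives the stated bound on $\|\beta\|_2$.

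Fix $k$. Whenever $\theta_{kj}>\delta$,
$$\|A_kF_jh\|+(1+2\delta)\|F_jh\|\le(2+3\delta+\theta_{kj})\|F_jh\|\le\frac3\delta\theta_{kj}\|F_j\|\,\|Q_jh\|.$$
Let $z''=\sum_{j:\theta_{kj}>\delta}F_jh$. Since $\sum_j\|Q_jh\|^2\le\|h\|^2$, Cauchy–Schwarz gives
$$\|A_kz''\|+(1+2\delta)\|z''\|\le\beta_k\|h\|.\tag{7}$$

If $k\in\mathcal B$, every $\theta_{kj}$ exceeds $\delta$. Then $z''=Fh$, and (7) proves the claim.

Now let $k\in\mathcal K$. The indices with $\theta_{kj}\le\delta$ form a possibly empty initial segment, because $\theta_{kj}$ is nondecreasing in $j$. So $z'=z-z''$ lies in a subspace on which $\Delta_k\le2\delta$. Hence
$$\big|\|A_kz'\|-\|z'\|\big|\le2\delta(\|z\|+\|z''\|).$$
The triangle inequality and (7) finish the proof. ∎

Write $\mathcal AZ=[A_1z_1,\dots,A_qz_q]$. Let $Z_I$ denote $Z$ with the columns outside $I$ set to zero.

Call an $n\times q$ matrix $Z$ **$b$-regular** if $Z_{\mathcal B}=0$, $\|Z\|_F\le b$, and its columns have the form
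$$z_k=u_k+Fh_k,\qquad u_k\in\mathcal U,\quad\|h_k\|\le\tau,$$
for a single matrix $F$ with $\operatorname{rank}F\le3r$ and $\|F\|_F\le b$. Setting columns to zero preserves regularity.

**Lemma 6.** If $Z$ is $b$-regular and $Z'$ is $b'$-regular, then
$$\big|\|\mathcal AZ\|_F-\|Z\|_F\big|\le8\delta b,\qquad
\big|\langle\mathcal AZ,\mathcal AZ'\rangle-\langle Z,Z'\rangle\big|\le64\delta bb'.$$

*Proof.* By Lemma 5, the first difference is at most $2\delta\|Z\|_F+\tau\|\beta\|_2\le8\delta b$.

For the second, rescale so that $b=b'=1$. Represent $Z\pm Z'$ using $[F,F']$. This matrix has rank at most $6r$ and Frobenius norm at most $\sqrt2$, and the coefficient vectors have norm at most $\sqrt2\tau$. By Lemma 5, $\|\mathcal A(Z\pm Z')\|_F$ and $\|Z\pm Z'\|_F$ differ by at most $4\delta+12\delta$. Their squares differ by at most $16\delta(4+16\delta)\le128\delta$. Polarization gives the claim. ∎

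## 4. A sweep contracts the error

Let $\mathcal X$ be the affine space of matrices that have all columns in $\mathcal U$ and agree with $X^*$ on $\mathcal K$. Define
$$\operatorname{err}(X)=\min_{X^\sharp\in\mathcal X}\|X-X^\sharp\|_F.$$
If $\mathcal B$ is empty, this is $\|X-X^*\|_F$.

By (2) and (6), $V_{\mathcal K}V_{\mathcal K}^\top\succeq I/2$. Let
$$\Pi=V_{\mathcal K}^\top(V_{\mathcal K}V_{\mathcal K}^\top)^{-1}V_{\mathcal K}.$$
This is a rank-$r$ orthogonal projector whose rows and columns indexed by $\mathcal B$ vanish. Writing $\pi_k$ for its columns, we have
$$\|\pi_k\|^2=\Pi_{kk}\le\tau^2,\qquad X^\sharp\Pi=X^*_{\mathcal K}\quad\text{for all }X^\sharp\in\mathcal X.\tag{8}$$

**Proposition 7.** Let $\eta$ be a sufficiently small absolute constant. If $\operatorname{rank}X\le2r$ and $\operatorname{err}(X)\le\rho$, then with probability at least $1-p'$ over the internal randomness of step 3,
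$$\operatorname{err}(\mathrm{Sweep}(X,\rho))\le0.6\rho.$$
The matrix $X$ may depend arbitrarily on the data.

*Proof.* In this proof, constants in $O(\cdot)$ do not depend on $\eta$.

Choose a nearest $X^\sharp\in\mathcal X$ and set $F=X-X^\sharp$. Then $\operatorname{rank}F\le3r$ and $\|F\|_F\le\rho$. Every point of $\mathcal E$ has the form $u+Fh$ with $u\in\mathcal U$ and $\|h\|\le\tau$.

**Part 1: the ellipsoid step leaves at most about $\rho/2$ of error outside the row space.**

Let $x_k^\circ=P_{\mathcal E}(x_k^*)$ and $E^\circ=(X^\circ-X^*)_{\mathcal K}$. For $k\in\mathcal K$, (8) shows that
$$X\pi_k=x_k^*+F\pi_k\in\mathcal E.$$
The projection inequality $\langle x_k^*-x_k^\circ,X\pi_k-x_k^\circ\rangle\le0$ therefore reads $\|e_k^\circ\|^2\le\langle e_k^\circ,F\pi_k\rangle$. Summing, with $a=\|E^\circ\Pi\|_F$, gives
$$\|E^\circ\|_F^2\le\langle E^\circ\Pi,F\rangle\le\rho a.$$
Hence
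$$\|E^\circ\|_F\le\rho,\qquad \|E^\circ(I-\Pi)\|_F^2\le\rho a-a^2\le\rho^2/4.\tag{9}$$

We next show that step 1 approximates these ideal projections. Put
$$E'=(X'-X^*)_{\mathcal K},\qquad D=(\tilde X-X^\circ)_{\mathcal K}.$$
Projection is nonexpansive, so $\|(X'-X^\circ)_{\mathcal K}\|_F\le\rho$. Thus $E'$ is $2\rho$-regular. Using the factor $2F$, we see that $D$ is $(\|D\|_F+2\rho)$-regular.

Apply the inequality $\|P_{\mathcal E}x-P_{\mathcal E}y\|^2\le\langle P_{\mathcal E}x-P_{\mathcal E}y,x-y\rangle$ with $x=x_k'-A_k^\top A_ke_k'$ and $y=x_k^*$. Summing over $\mathcal K$ and using Lemma 6,
$$\|D\|_F^2\le\langle D,E'\rangle-\langle\mathcal AD,\mathcal AE'\rangle\le128\delta\rho(\|D\|_F+2\rho).$$
Hence $\|D\|_F=O(\sqrt\delta\,\rho)=O(\eta\rho)$.

Let $E=(\tilde X-X^*)_{\mathcal K}=E^\circ+D$. By (9),
$$\|E\|_F\le(1+O(\eta))\rho,\qquad \|E(I-\Pi)\|_F\le(\tfrac12+O(\eta))\rho.\tag{10}$$
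For small $\eta$, the matrix $E$ is $2\rho$-regular. Also $s_k=A_ke_k$ for $k\in\mathcal K$.

**Part 2: the correction is at least about as large as the error inside the row space.**

By (8), every $Q=Q\Pi$ with $\|Q\|_F\le1$ is $1$-regular, with factor $Q$ and coefficients $\pi_k$. For such $Q$ we have $\langle G,Q\rangle=\langle\mathcal AE,\mathcal AQ\rangle$. Lemma 6 gives
$$\|(G-E)\Pi\|_F\le128\delta\rho.$$
In particular $\|G\Pi\|_F\le2\rho$, so (4) holds with probability at least $1-p'$. Assume that it does. By (8) and Lemma 6,
$$\operatorname{tr}(\Lambda\Pi)\le\eta^2\|\mathcal AE\|_F^2=O(\eta^2\rho^2).$$
Put $Z=GM$ and $\zeta=\|Z\|_F$. Then
$$\zeta^2\ge\operatorname{tr}(TM)\ge\|G\Pi\|_F^2-O(\eta\rho^2)\ge\|E\Pi\|_F^2-O(\eta\rho^2).\tag{11}$$

**Part 3: the diagonal penalty makes the correction align with the error.**

Let $w_k$ be the $k$th column of $M$. Since $M$ is an orthogonal projector, $z_k=Zw_k$ and $M_{kk}=\|w_k\|^2$. The inequality $\operatorname{tr}(TM)\ge0$ says
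$$\sum_k\|s_k\|^2\|w_k\|^2\le\tau^2\zeta^2/\eta^2.\tag{12}$$
Split $\mathcal K$ into
$$\mathcal L=\{k\in\mathcal K:\|w_k\|\le\tau/\eta^2\},\qquad\mathcal H=\mathcal K\setminus\mathcal L.$$

The matrix $Z_{\mathcal L}$ is $(\zeta/\eta^2)$-regular, with factor $Z/\eta^2$. By Lemma 6 and $\delta=\eta^3$,
$$\langle G,Z_{\mathcal L}\rangle\le\langle E,Z_{\mathcal L}\rangle+128\eta\rho\zeta.\tag{13}$$

By (12), $\|\mathcal AE_{\mathcal H}\|_F^2=\sum_{k\in\mathcal H}\|s_k\|^2\le\eta^2\zeta^2$. Lemma 6 then gives
$$|\langle E,Z_{\mathcal H}\rangle|\le\|E_{\mathcal H}\|_F\,\zeta\le(\eta\zeta+16\delta\rho)\zeta.\tag{14}$$

Finally, apply Lemma 5 with factor $Z$, followed by Cauchy–Schwarz and (12):
$$\begin{aligned}
\langle G,Z_{\mathcal H\cup\mathcal B}\rangle
&\le\sum_{k\in\mathcal H\cup\mathcal B}\|s_k\|\,\|A_kZw_k\|\\
&\le2\sum_{k\in\mathcal H}\|s_k\|\|z_k\|+\sum_k\beta_k\|s_k\|\|w_k\|
\le(2\eta+6\eta^2)\zeta^2.
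\end{aligned}\tag{15}$$

Since $\langle G,Z\rangle=\zeta^2$, inequalities (13)–(15) yield
$$\zeta^2\le\langle E,Z\rangle+O(\eta)\,\zeta(\rho+\zeta).$$
As $\langle E,Z\rangle\le2\rho\zeta$, we get $\zeta\le3\rho$ for small $\eta$. Therefore
$$\langle E,Z\rangle\ge\zeta^2-O(\eta\rho^2).\tag{16}$$

**Conclusion.** By (16), (11) and (10), in that order,
$$\|E-Z\|_F^2\le\|E\|_F^2-\zeta^2+O(\eta\rho^2)\le\|E(I-\Pi)\|_F^2+O(\eta\rho^2)\le(\tfrac14+O(\eta))\rho^2.$$
Each $\tilde x_k$ is within $\tau\rho$ of $\mathcal U$. Compare $\tilde X-Z$ with the element of $\mathcal X$ whose bad columns are $P_{\mathcal U}\tilde x_k$. By (6),
$$\operatorname{err}(\tilde X-Z)\le\|E-Z\|_F+\sqrt{|\mathcal B|}\,\tau\rho\le(\tfrac12+O(\eta))\rho.$$
Fix $\eta$ so that this is at most $0.6\rho$. ∎

## 5. Proof of Lemma 3

The matrix $T$ can have large negative eigenvalues. We therefore run randomized subspace iteration [13] on several positive semidefinite matrices, one for each eigenvalue scale.

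**Procedure.** Put $t_i=4\rho^2(1+\eta)^{-i}$ for $0\le i\le J$, where $J$ is the least index with $t_J\le\eta\rho^2/r$. Define
$$d_i=\min\big(r,\lfloor(1+\eta)^i\rfloor\big),\qquad D_i=(\Lambda+t_iI)^{-1/2},\qquad S_i=D_iG^\top GD_i.$$
Let $p''=p'/(J+1)$ and $K=(2q/p'')^3$. Choose $\ell=O(\log(q/p'))$ with $\eta(1+\eta)^{2\ell}>K^2$.

Draw standard Gaussian matrices $\Omega_i\in\mathbb R^{q\times d_i}$. Let $\mathcal S$ be the span of the columns of all the matrices $D_iS_i^\ell\Omega_i$. Compress $T$ to $\mathcal S$. Return the projector onto the top $r$ eigenvectors of the compression, omitting those with nonpositive eigenvalue. Clearly $\operatorname{tr}(TM)\ge0$.

**Cost.** A geometric sum gives $\sum_id_i=O(r)$. Applying $S_i$ to a vector costs $O(nq)$. The final compression and eigendecomposition cost $O(nqr)$. This proves the cost bound.

**Accuracy.** Let $\alpha_1\ge\dots\ge\alpha_r$ be the eigenvalues of the compression of $(1+\eta)^{-1}G^\top G-\Lambda$ to the range of $\Pi$.

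Fix $i$, and suppose that exactly $j\ge1$ of these eigenvalues are at least $t_i$. Then $jt_i\le\|G\Pi\|_F^2\le4\rho^2$, so $j\le d_i$. On a $j$-dimensional subspace,
$$w^\top G^\top Gw\ge(1+\eta)\,w^\top(\Lambda+t_iI)w.$$
The min–max principle gives $\lambda_j(S_i)\ge1+\eta$.

Let $R$ contain the top $j$ orthonormal eigenvectors of $S_i$, and let $\Omega$ be the first $j$ columns of $\Omega_i$. Then $N=R^\top\Omega$ is a square standard Gaussian matrix. The norm of each row of $N^{-1}$ is distributed as $1/|g|$ with $g\sim N(0,1)$, and $\mathbb P(|g|<x)\le x$. A union bound and Markov's inequality show that, with probability at least $1-p''$,
$$\|N^{-1}\|\le2j^{3/2}/p'',\qquad\|\Omega\|^2\le2qj/p''.$$
On this event $\Omega$ has rank $j$, and $\|w\|\le K\|R^\top w\|$ for all $w$ in its range.

For nonzero such $w$, put $x=S_i^\ell w$. Since $\lambda^{2\ell}(\lambda-1)\ge-1$ for $\lambda\ge0$,
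$$(D_ix)^\top(T-t_iI)(D_ix)=x^\top(S_i-I)x\ge\eta(1+\eta)^{2\ell}\|R^\top w\|^2-\|w\|^2>0.$$
Thus the compression of $T$ to $\mathcal S$ has at least $j$ eigenvalues above $t_i$. With probability at least $1-p'$, this holds for all $i$.

Every $\alpha_l$ is at most $t_0$. If $\alpha_l\ge t_J$, rounding it down to the grid shows that the $l$th eigenvalue of this compression is at least $\alpha_l/(1+\eta)$. Otherwise $\alpha_l<\eta\rho^2/r$. Therefore
$$\begin{aligned}
\operatorname{tr}(TM)&\ge\frac{\sum_l\alpha_l}{1+\eta}-\eta\rho^2\\
&\ge(1-2\eta)\|G\Pi\|_F^2-\operatorname{tr}(\Lambda\Pi)-\eta\rho^2
\ge\operatorname{tr}(T\Pi)-9\eta\rho^2.\qquad∎
\end{aligned}$$

## 6. Proof of Theorem 1

Assume (D), which holds with probability at least $1-e^{-n}$.

**Convergence.** For $k\in\mathcal K$ we have $\|y_k\|\ge\|x_k^*\|/2$, so $\operatorname{err}(0)\le\rho_0$. Lemma 5, with $F=U^*\Sigma$ and $h=v_k$, gives
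$$\rho_0\le2(1+8\delta)\|X^*\|_F\le3\|X^*\|_F.$$

A sweep raises the rank by at most $r$, so Proposition 7 applies to both sweeps of each iteration. Every element of $\mathcal X$ has rank at most $r$. By the triangle inequality, best rank-$r$ approximation therefore at most doubles $\operatorname{err}$. Since $2(0.6)^2<3/4$, induction gives
$$\operatorname{err}(X_t)\le\rho_t\le3(3/4)^t\|X^*\|_F\qquad\text{for all }t,\tag{17}$$
except with additional probability at most $p/2$.

**Part (b).** By (5), $\mathbb P(\mathcal B\ne\emptyset)\le2qe^{-m\delta^2/2}\le p/2$. When $\mathcal B$ is empty, (17) is the claim.

**Part (a).** Let $U_t$ be an $n\times r$ orthonormal matrix whose range contains that of $X_t$. By (17), $\|(I-U_tU_t^\top)X^*_{\mathcal K}\|_F\le\rho_t$. Since $V_{\mathcal K}V_{\mathcal K}^\top\succeq I/2$,
$$\omega:=\|(I-U_tU_t^\top)U^*\|_F\le\sqrt2\rho_t/\sigma_r\le5\kappa\sqrt r\,(3/4)^t.\tag{18}$$

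Put $b_k=\sigma_{\min}(A_kU^*)$. The inverse Wishart mean [13, Proposition 10.1] gives $\mathbb E\|(A_kU^*)^\dagger\|_F^2=mr/(m-r-1)\le2r$. Also $\mathbb E\|A_k\|_F^2=n$. By Cauchy–Schwarz,
$$\mathbb E\max_k\frac{\|A_k\|}{b_k}\le\sqrt{nq\cdot2qr}\le2nq.$$
So, except with probability $p/2$, we have $\|A_k\|\le\Gamma b_k$ for all $k$, where $\Gamma=4nq/p$.

Set $\epsilon'=\epsilon/(8\Gamma)$. For the stated range of $t$, (18) gives $\omega\le\epsilon'/(2\Gamma)$.

*The refit.* For each $k$, run conjugate gradients from zero on the least-squares problem $\min_c\|A_kU_tc-y_k\|$. Stop when the residual is at most $\epsilon'\|y_k\|$, and return $\hat x_k=U_tc$.

The vector $\bar x_k=U_tU_t^\top x_k^*$ satisfies
$$\|A_k\bar x_k-y_k\|\le\Gamma b_k\omega\|x_k^*\|\le\epsilon'\|y_k\|/2.$$
Conjugate gradients reaches the least-squares solution within $r$ steps, so the stopping rule is met by then.

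The subspaces $\operatorname{range}U_t$ and $\mathcal U$ have equal dimension. Every unit vector in the first is therefore within $\omega$ of the second. As $\Gamma\omega\le1/16$, it follows that
$$\sigma_{\min}(A_kU_t)\ge b_k/2,\qquad\|A_kU_t\|\le2\|A_kU^*\|.\tag{19}$$
Thus, for every $k$,
$$\|\hat x_k-x_k^*\|\le\frac{2}{b_k}\cdot\frac32\epsilon'\|y_k\|+\omega\|x_k^*\|\le(3\Gamma\epsilon'+\omega)\|x_k^*\|\le\epsilon\|x_k^*\|.$$

Each conjugate gradient step costs $O(mn)$. For $k\in\mathcal K$, (19) bounds the condition number by a constant, so $O(\log(1/\epsilon'))$ steps suffice. The bad columns need at most $r|\mathcal B|\le r/\nu\le q$ steps in total. This proves the cost bound. None of the events used depends on $\epsilon$.

**Part (c).** Store each iterate as $LH$, where $L$ has $O(r)$ columns. Its SVD, the ellipsoid projections and the rank truncation cost $O(nqr)$. Products with the $A_k$ and $A_k^\top$ cost $O(mnq)$. Lemma 3 accounts for the rest.

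In the federated setting, $L$ is shared, while the columns of $H$ and $G$ stay at their nodes. The ellipsoid and the truncation require only the sum $HH^\top$.

In Lemma 3, each $q\times O(r)$ matrix $W$ is distributed by rows. The matrices $GW$, $W^\top W$ and $W^\top\Lambda W$ are sums of local terms with $O(nr)$ entries. Multiplication by $D_i$ is local, and multiplication by $G^\top$ is local after a broadcast. There are $O(\log(qt/p))$ such exchanges in iteration $t$. ∎

## 7. Proof of Proposition 2

Put $N=\lfloor1/\nu\rfloor+1$, so that $1/\nu<N\le2/\nu\le q/r$. Choose $r$ disjoint sets of columns, the first $r-1$ of size $\lfloor q/r\rfloor$ and the last of size $N$. Let $f_1,\dots,f_r\in\mathbb R^q$ be their normalized indicator vectors. Take orthonormal $u_1,\dots,u_r\in\mathbb R^n$, and set
$$X^\circ=\kappa\sum_{j<r}u_jf_j^\top+\sigma u_rf_r^\top,\qquad1<\sigma<\min(\kappa,\sqrt{N\nu}).$$
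For the first assertion, use $\kappa=2$.

This matrix satisfies (2) strictly. Under the hypotheses of the second assertion, its condition number is less than $\kappa$. It also satisfies (1) strictly, because both $\kappa^2/\lfloor q/r\rfloor$ and $\sigma^2/N$ are less than $\kappa^2\mu^2r/q$. All sufficiently close rank-$r$ matrices have the same properties.

Consider the two families
$$X^\circ+[u_1,\dots,u_r]H,\qquad X^\circ+wf_r^\top,$$
where $H\in\mathbb R^{r\times q}$ and $w\in\mathbb R^n$ range over small balls. Both consist of rank-$r$ matrices.

The first family has dimension $rq$, and the measurement map on it has rank at most $mq$. The second has dimension $n$, and the map has rank at most $mN\le2m/\nu$. Since $m<\max(r,n\nu/2)$, on one of these families the map has a nontrivial kernel for every choice of the $A_k$.

Draw $X^*$ uniformly from that family. Fix the $A_k$ and the estimator's internal randomness. On each line parallel to a kernel vector the data are constant, so at most one point is recovered. The recovered set thus has measure zero. By Fubini's theorem, almost every matrix in the family is recovered with probability zero. ∎
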